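\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Del Pezzo surfaces of degree one and two]{Rational points on generic del Pezzo surfaces of degree one and two}
\author{Claude}
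\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (11G35, 14G05, 14J26)}

\begin{abstract}
We use the determinant method on universal torsors to count rational points of anticanonical height at most $B$ on smooth del Pezzo surfaces over $\QQ$ with maximal Galois action. There are $O(B^{2.69})$ such points in degree $1$ and $O(B^{1.88})$ in degree $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a smooth del Pezzo surface over $\QQ$ of degree $d\in\{1,2\}$. Thus $S$ has an equation
\begin{equation}\label{eq:S}
y^2=x^3+xf(u_1,u_2)+g(u_1,u_2)\qquad\text{or}\qquad y^2=F(x_1,x_2,x_3),
\end{equation}
in $\PP(3,2,1,1)$ or $\PP(2,1,1,1)$, where $f,g,F$ are forms of degrees $4,6,4$. Our aim is to bound
\[
N(S;B)=\#\{x\in S(\QQ): H(x)\leq B\},
\]
where $H$ is an anticanonical height. The Galois group of $\QQ$ acts on the geometric Picard group through the Weyl group $W(E_{9-d})$. We call $S$ \emph{generic} if the image is the whole Weyl group. We shall prove the following.

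\begin{thm}\label{thm:main}
Let $S$ be a generic del Pezzo surface of degree $d$ over $\QQ$. Then
\[
N(S;B)\ll_S\begin{cases}B^{2.69}&\text{if $d=1$,}\\ B^{1.88}&\text{if $d=2$.}\end{cases}
\]
\end{thm}

Generic surfaces exist in both degrees \cite{Erne,VZ}. By Hilbert's irreducibility theorem they therefore make up $100\%$ of the equations \eqref{eq:S}, ordered by the size of their integer coefficients. They have Picard rank $1$, so that methods based on conic bundles do not apply to them.

For $d=1$ the bound of Bombieri and Pila \cite{BP}, applied for each $(u_1,u_2)$, gives the exponent $3+\ve$. Mendes da Costa \cite{MdC} saved a small power, and Bonolis and Browning \cite{BB} reached $3-1/20+\ve$ with the square sieve, uniformly in $f$ and $g$. The best exponent that we know of in the literature is $2.87$. It is recorded in \cite{BB} as a consequence of work by Helfgott and Venkatesh \cite{HV} and by Bhargava et al.\ \cite{B+}.

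For $d=2$ the exponent $9/4+\ve$ of Broberg \cite{Bro} was lowered to $3/\sqrt2+\ve$ by Salberger, and to $21/10+\ve$ by Ghosh, Kumar, Mallesham and Singh \cite{GKMS}. Serre's question on thin sets, for which see \cite{BCSSV}, asks for $2+\ve$. Theorem \ref{thm:main} goes below this. Salberger has announced the exponent $11/6+\ve$, away from the exceptional curves, in the opposite situation where the Galois action is trivial (see \cite[\S1]{GH}).

Manin's conjecture \cite{FMT} predicts linear growth, at least outside a thin set, and we fall well short of it. Glas and Hochfilzer \cite{GH} obtain the exponent $1+1/d+\ve$ under a hypothesis on ranks of elliptic curves. Our result is unconditional. Unlike that of \cite{BB}, however, it is not uniform in $S$, and it says nothing about fibrations of higher genus.

\medskip
The determinant method of Bombieri--Pila \cite{BP}, Heath-Brown \cite{HB02} and Salberger \cite{Sal23} leads to the exponent $3/\sqrt d$ when it is applied to $S$. We apply it instead to a projective model $Y$ of a universal torsor. This has dimension $10$ and degree $1779840$ if $d=1$, and dimension $9$ and degree $9504$ if $d=2$. Points of height $B$ on $S$ lift to points of height $O(B^{1/d})$ on $Y$, and the gain in degree outweighs the increase in dimension. The difficulty is that the lifts might gather on subvarieties of small degree. Any such subvariety is defined over $\QQ$, so its numerical invariants are symmetric under the Weyl group. We show that this forces its degree to be large, unless it is a curve. If subvarieties caused no loss, the exponents would be $11/1779840^{1/10}=2.608\dots$ and $5/9504^{1/9}=1.807\dots$.

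Universal torsors are due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}, and they have been a standard counting tool since the work of Salberger \cite{Sal98} and Peyre. Ellenberg and Venkatesh \cite{EV} strengthened the determinant method by lifting points to finite \'etale covers. Our lift amounts to a factorisation in a number field. This device has been combined with the determinant method, in work on square-free values of polynomials, by Heath-Brown \cite{HB12} and in the recent preprint \cite{OAI}. The form of the method that we need is proved in the appendix.

\section{The universal torsor}

\subsection{Lifting the rational points}

Implied constants may depend on $S$ and $\ve$. Put $L=-K_S$ and $r=9-d$. We embed $S$ by a basis $s_0,s_1,\dots$ of $H^0(S,3L)$, and take $H$ to be the cube root of the resulting height. Let $\Lambda$ be the orthogonal complement of $L$ in $\Pic\bar S$, with the norm $|v|^2=-v\cdot v$. It is the root lattice $E_r$, and we write $W$ for its Weyl group. Exceptional curves will be called \emph{lines}.

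The group $W$ contains $-1$, and every non-zero vector of $\Lambda\otimes\RR$ has an orbit of size at least
\[
\omega=240\quad(d=1),\qquad \omega=56\quad(d=2).
\]
Since $S$ is generic, each curve on $S$ defined over $\QQ$ lies in $|jL|$ for some $j\geq1$. No rational point lies on a line, since it would then lie on all of them.

We may assume that $S(\QQ)\neq\emptyset$. By \cite{CTS} there are finitely many universal torsors $\cT\to S$ whose rational points together cover $S(\QQ)$. They are torsors under the torus $T$ with character group $\Pic\bar S$. Fix one of them and let $R=H^0(\cT,\mathcal O)$. Then
\[
R\otimes\bar\QQ=\bigoplus_{D\in\Pic\bar S}H^0(\bar S,D)
\]
is the Cox ring of $\bar S$. It is factorial \cite{EKW}. It is generated by the sections $x_\ell$ that define the lines $\ell$, together with $H^0(\bar S,L)$ when $d=1$ \cite{BaP}. We give $H^0(\bar S,D)$ the degree $D\cdot L$. This grading is defined over $\QQ$, and $R$ is generated in degree $1$. Hence
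\[
Y=\Proj R\subset\PP^M
\]
is a variety over $\QQ$ of dimension $n=r+2$. The $s_i$ are forms of degree $3d$ on $Y$, and they define a rational map $\pi:Y\dashrightarrow S$.

\begin{lem}\label{lem:lift}
There is an integer $c\geq1$ with the following property. Each $x$ in the image of $\cT(\QQ)$ equals $\pi(y)$ for some $y\in Y(\QQ)$ of height at most $cH(x)^{1/d}$, such that the $s_i$ do not all vanish at $y$ modulo any prime $p>c$.
\end{lem}

\begin{proof}
For each place $v$ the map $\cT(\QQ_v)\to S(\QQ_v)$ is open and has compact image. So $\cT(\QQ_v)=T(\QQ_v)\Omega_v$ for a compact set $\Omega_v$. By Lang's theorem we may take $\Omega_p=\cT(\ZZ_p)$ for almost all $p$, relative to a fixed model.

The grading is a cocharacter of $T$, which embeds $\RR_{>0}$ in $T(\RR)$. The characters of $T$ defined over $\QQ$ are the multiples of $L$. Hence $T(\mathbb A_\QQ)/T(\QQ)\RR_{>0}$ is compact \cite{Ono}. After translation by $T(\QQ)$, a rational point of $\cT$ above $x$ therefore takes the form $y=\tau y'$, where $\tau\in\RR_{>0}$ and $y'$ lies in a fixed compact subset of $\cT(\mathbb A_\QQ)$.

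The image of $y$ in $\PP^M$ then has height $O(\tau)$. The $s_i$ have no common zero on $\cT$, so that $H(x)^3\gg\tau^{3d}$. Finally $y\in\cT(\ZZ_p)$ for all $p$ outside a fixed finite set, which gives the last assertion.
\end{proof}

\subsection{Application of the determinant method}

Choose one such lift of every point of height at most $B$ in the image of $\cT(\QQ)$. Let $\cA\subset Y(\QQ)$ be the set of these lifts. They have height at most $X=cB^{1/d}$. We set
\begin{equation}\label{eq:t}
\begin{aligned}
&t_1=0.501,\quad t_2=t_3=t_4=0.258,\\
&\qquad t_5=\dots=t_8=0.243,\quad t_9=t_{10}=0.221&&(d=1),\\
&t_1=0.806,\quad t_2=t_3=t_4=0.396,\quad t_5=\dots=t_9=0.353&&(d=2).
\end{aligned}
\end{equation}
Then $\theta_0=(t_1+\dots+t_n)/d$ equals $2.689$ or $1.8795$, respectively. Call a geometrically irreducible subvariety $Z\subset Y$ of dimension $k\geq1$ \emph{small} if
\begin{equation}\label{eq:small}
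\deg Z\leq\frac{(1+1/k)^k}{t_1\cdots t_k}.
\end{equation}
Theorem \ref{thm:det} covers $\cA$ by $O(B^{\theta_0+\ve})$ points and small subvarieties. The latter are controlled by the next result, which is proved in Sections \ref{s:deg} and \ref{s:fibre}.

\begin{prop}\label{prop:key}
Let $Z\subset Y$ be a geometrically irreducible subvariety of dimension $k$, defined over $\QQ$, which contains at least two points of $\cA$.
\begin{itemize}
\item[(i)] If $k\geq2$ then $\deg Z\geq\delta_k$, with $\delta_k$ as in Table \ref{tab:delta}.
\item[(ii)] If $k=1$ and $\deg Z\leq3$, then the image of $Z$ in $S$ is a rational curve $C$ with $L\cdot C\leq d\deg Z$.
\end{itemize}
\end{prop}

\begin{table}[ht]
\footnotesize
\begin{tabular}{c|ccccccccc}
$k$&2&3&4&5&6&7&8&9&10\\\hline
$\delta_k$ $(d=1)$&240&143&286&1563&7652&31900&86700&1779840&1779840\\
threshold&18&72&284&1200&5000&21000&85600&390000&1771000\\\hline
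$\delta_k$ $(d=2)$&14&48&49&169&509&1298&9504&9504&\\
threshold&8&19&48.8&141&405&1157&3302&9409&
\end{tabular}
\medskip
\caption{The threshold is the right-hand side of \eqref{eq:small}, rounded up.}\label{tab:delta}
\end{table}

It follows that a small subvariety of this kind is a curve, of degree at most $3$ if $d=1$ and at most $2$ if $d=2$. Its image is a rational curve $C$ defined over $\QQ$, and $m=L\cdot C$ satisfies
\begin{equation}\label{eq:m}
m\in\{1,2,3\}\quad(d=1),\qquad m\in\{2,4\}\quad(d=2).
\end{equation}

\subsection{The rational curves}

We shall show that such a curve either has few points in each residue class, or else passes through points of small height. Let $C(B)$ be its set of rational points of height at most $B$.

\begin{lem}\label{lem:curve}
For each such $C$ there are a real number $\sigma\geq1$ and positive integers $\Delta(C,x)\leq B^{O(1)}$, for $x\in C(B)$, with the following properties.
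\begin{itemize}
\item[(i)] We have $\#C(B)\ll\sigma B^\ve$.
\item[(ii)] Let $Q$ be an integer exceeding a suitable constant multiple of $\sigma$. Then each residue class modulo $Q$ contains $O(B^\ve)$ points $x\in C(B)$ with $\Delta(C,x)$ coprime to $Q$.
\item[(iii)] If $\sigma>1$, some birational morphism $\PP^1\to C$ takes $0,\infty,1$ to rational points $x_1,x_2,x_3$ such that
\begin{gather*}
H(x_1)\ll B\sigma^{-m/2},\qquad H(x_1)H(x_2)\ll B^2\sigma^{-m},\\
H(x_1)H(x_2)H(x_3)\ll B^4\sigma^{-2m}.
\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
If $\#C(B)$ is below a suitable constant, take $\sigma=\Delta(C,x)=1$. Otherwise $C$ is determined by $C(B)$, so its equation has height $B^{O(1)}$. There is a unique birational parametrisation taking $0,\infty,1$ to three chosen smooth points of $C(B)$. By elimination theory it is given by a vector $G$ of integral binary forms of degree $3m$, with no common zero and with coefficients $B^{O(1)}$. Outside $O(1)$ points, which we may ignore, its inverse is given by two integral forms $A_1,A_2$ of bounded degree with coefficients $B^{O(1)}$.

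By taking resultants we find a positive integer $\Delta\leq B^{O(1)}$ that is divisible by $\gcd G(\w)$ for every primitive $\w\in\ZZ^2$. Put
\[
\Delta(C,x)=\Delta\cdot\gcd(A_1(x),A_2(x)),
\]
with $x$ written as a primitive vector. The points of $C(B)$ come from primitive vectors $\w$, with $|\w|\leq B^{O(1)}$, such that
\begin{equation}\label{eq:g}
g\mid G(\w)\quad\text{and}\quad|G(\w)|\leq gB^3
\end{equation}
for some $g\mid\Delta$.

Suppose that $p^j\|g$. The $\tau\in\bar\QQ_p$ with $|\tau|_p\leq1$ and $|G(1,\tau)|_p\leq p^{-j}$ form $O(1)$ discs. A disc that meets $\ZZ_p$ does so in a class $a+p^\nu\ZZ_p$, with $0\leq\nu\leq j$, for which $G(1,a+p^\nu\tau)$ vanishes modulo $p^j$ as a polynomial in $\tau$. Thus $p^j\mid G$ on the whole lattice $w_2\equiv aw_1\bmod p^\nu$. The same holds with the variables interchanged. So the first condition in \eqref{eq:g} places $\w$ in one of $O(B^\ve)$ lattices, of index dividing $g$, throughout which $g\mid G$.

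Likewise, suppose that $|w_2|\leq|w_1|$ and $2^i\leq|w_1|<2^{i+1}$. The second condition confines $w_2/w_1$ to $O(1)$ intervals $[a-b,a+b]$, for each of which $G(1,a+b\tau)$ has coefficients $O(gB^32^{-3mi})$. By symmetry, $\w$ lies in one of $O(\log B)$ parallelograms, centred at the origin, throughout which $|G|\ll gB^3$.

We have now obtained $O(B^\ve)$ triples consisting of $g$, a lattice and a parallelogram. A triple gives at most one point of $C$ unless the parallelogram contains two independent lattice vectors. In that case let $S_1^{-1}\leq S_2^{-1}\leq1$ be the successive minima, attained by a basis $\w_1,\w_2$. The lattice points in the parallelogram are of the form $n_1\w_1+n_2\w_2$ with $n_i\ll S_i$. Let $\sigma$ be the largest of the products $S_1S_2$, or $1$ if there are none. This gives (i).

Take two distinct points as in (ii) that come from vectors $\w,\w'$ in the same triple. Then $Q\mid\det(\w,\w')$. The determinant is the index of the lattice, which is coprime to $Q$, times a non-zero integer of size $O(\sigma)$. This is impossible, and (ii) follows.

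For (iii) take a triple with $S_1S_2=\sigma$, and let $x_1,x_2,x_3$ be the images of $\w_1,\w_2,\w_1+\w_2$. By homogeneity $H(x_1)\ll BS_1^{-m}$ and $H(x_2),H(x_3)\ll BS_2^{-m}$. The three bounds follow, since $S_1\geq S_2$ and $BS_1^{-m}\gg1$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $1\leq m\leq4$ and let $x_1,\dots,x_{m-1}\in S$. There are $O(1)$ curves $C$ with $L\cdot C=m$ for which a birational morphism $\PP^1\to C$ takes the first $m-1$ of the points $0,\infty,1$ to $x_1,\dots,x_{m-1}$.
\end{lem}

\begin{proof}
The morphisms form a bounded family, so it suffices to prove finiteness. If there were infinitely many curves, they would sweep out $S$. A general member of the family would then give a non-torsion section of its normal sheaf that vanishes at $m-1$ points. But the normal sheaf has degree $m-2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

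Let $\theta$ be the infimum of the exponents $\theta'$ for which $N(S;B)\ll B^{\theta'}$. It is finite. We suppose that $\theta>\theta_0$ and derive a contradiction.

For each of the torsors we apply Theorem \ref{thm:det} to $\cA$. We take $\Delta(Z,y)=c!\,\Delta(C,\pi(y))$ when $Z$ is a small curve as in Proposition \ref{prop:key}, with image $C$, and $\Delta(Z,y)=1$ otherwise. By Lemma \ref{lem:lift}, congruences between lifts to a modulus coprime to $c!$ descend to $S$.

The points counted by $N(S;B)$ thus fall into $O(B^{\theta_0+\ve})$ sets. Each set with more than one element lies on a rational curve $C$ satisfying \eqref{eq:m}. Its points $x$ are congruent modulo some $Q\geq B^{\mu_0}$ that is coprime to every $\Delta(C,x)$. Here
\[
\mu_0=t_1/d=0.501\quad(d=1),\qquad\mu_0=t_1/d=0.403\quad(d=2).
\]
By Lemma \ref{lem:curve}(ii), the set has $O(B^\ve)$ elements unless $\sigma\gg B^{\mu_0}$.

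It remains to count all the points on curves with $\sigma\asymp B^\mu$, for $O(\log B)$ values $\mu\geq\mu_0$. For fixed $j$, there are $O(P^{\theta+\ve})$ tuples of $j$ rational points whose heights have product at most $P$. So Lemmas \ref{lem:curve} and \ref{lem:rigid} bound the contribution by $O(B^{\beta+\ve})$, where
\[
\beta=\begin{cases}
2&(m=1,\ d=1),\\
\mu+\theta(1-\mu)\leq\theta-(\theta-1)\mu_0&(m=2),\\
\mu+\theta(2-3\mu)\leq0.501+0.497\,\theta&(m=3,\ d=1),\\
\mu+\theta(4-8\mu)\leq0.403+0.776\,\theta&(m=4,\ d=2).
\end{cases}
\]
In the first case we have used $\sigma\ll B^2$, which follows from $H(x_1)\geq1$. Since $\theta>\theta_0$, each of these upper bounds is less than $\theta$. This contradicts the definition of $\theta$. Hence $\theta\leq\theta_0$, which proves the theorem.

\section{Estimation of the degrees of subvarieties}\label{s:deg}

Let $Z$ be as in Proposition \ref{prop:key}, and let $V$ be the closure of its image in $S$. Then $V$ is either $S$ or a curve in some $|jL|$, and no $x_\ell$ vanishes identically on $Z$. Put $e=k-\dim V$. We treat in turn the cases $k\geq n-1$, $e=0$ and $e\geq1$, working over $\bar\QQ$.

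We shall twice use the Zariski decomposition on a del Pezzo surface. Every effective class is uniquely of the form
\begin{equation}\label{eq:zariski}
D=P+b_1\ell_1+\dots+b_i\ell_i,
\end{equation}
with positive integers $b_1,\dots,b_i$, disjoint lines $\ell_1,\dots,\ell_i$, and an integral nef class $P$ orthogonal to these lines. We have $P^2\geq D^2$ and
\[
h^0(D)=h^0(P)=1+(P^2+P\cdot L)/2.
\]

\subsection{The degree of the torsor}

\begin{lem}\label{lem:degY}
The degree of $Y$ is $1779840$ if $d=1$, and $9504$ if $d=2$.
\end{lem}

\begin{proof}
As $\eta\to0$ we have $\sum_Dh^0(D)\exp(-\eta D\cdot L)\sim\eta^{-n-1}\deg Y$. Group the classes $D$ according to the surface $S'$ obtained by contracting the lines in \eqref{eq:zariski}. This gives
\[
2\deg Y=\sum_{\bar S\to S'}J(S'),\qquad J(S')=\int_{\mathrm{Nef}(S')}P^2\exp(P\cdot K_{S'})\,dP,
\]
where $\Pic S'$ has covolume $1$. One has $J(\PP^1\times\PP^1)=1/8$.

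Let $S_j$ be the blow-up of $\PP^2$ in $j$ points, with the usual classes $h,E_1,\dots,E_j$ and Weyl group $W_j$. As in \cite{DJT}, a fundamental domain for $W_j$ on the nef cone is spanned by the first $j+1$ of the classes
\[
P_0=h,\quad P_1=h-E_1,\quad P_2=2h-E_1-E_2,\quad P_i=3h-E_1-\dots-E_i\quad(i\geq3).
\]
These form a basis of $\Pic S_j$. Their anticanonical degrees are $d_0=3$, $d_1=2$, $d_2=4$ and $d_i=9-i$ for $i\geq3$. Hence
\[
J(S_j)=\frac{\#W_j}{d_0\cdots d_j}\left\{\Big(\sum_{i\leq j}\frac{P_i}{d_i}\Big)^2+\sum_{i\leq j}\frac{P_i^2}{d_i^2}\right\}.
\]
The number of sets of $i$ disjoint lines that give a surface $S'$ of a given type is $\#W/(i!\,\#W')$, where $W'$ is the Weyl group of $S'$. The resulting values are as follows.
\[
\begin{array}{c|c|c|c|c}
S'&\#W'&J(S')&\text{number, }d=1&\text{number, }d=2\\\hline
S_8&696729600&1547840&1&\\
S_7&2903040&10276/3&240&1\\
S_6&51840&223/3&6720&56\\
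S_5&1920&139/27&60480&756\\
S_4&120&85/108&241920&4032\\
S_3&12&49/216&483840&10080\\
S_2&2&25/216&483840&12096\\
S_1&1&5/54&138240&4032\\
\PP^1\times\PP^1&2&1/8&69120&2016\\
S_0&1&2/27&17280&576
\end{array}
\]
The two sums are $3559680$ and $19008$.
\end{proof}

Since the Cox ring is factorial, a subvariety of codimension $1$ is cut out on $Y$ by a single form. Its degree is therefore at least $\deg Y$. This proves Proposition \ref{prop:key} for $k\geq n-1$.

\subsection{Subvarieties with finite fibres}

Suppose that $e=0$. Choose a smooth projective model $Z'$ of $Z$ over $\QQ$ that admits morphisms to both $Z$ and $S$. We again write $\pi$ for the latter, and we let $A$ be the pull-back of the hyperplane class of $Y$.

For each prime divisor $\Gamma$ of $Z'$ over $\bar\QQ$ there is a homomorphism $\phi_\Gamma:\Pic\bar S\to\ZZ$ such that
\[
\ord_\Gamma(s)=\ord_\Gamma(\pi^*\operatorname{div}s)+\phi_\Gamma(D)
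\]
whenever $s\in H^0(\bar S,D)$ does not vanish on $Z$. On the left, $s$ is regarded as a section of $(D\cdot L)A$. Indeed, the difference of the two orders is additive, and it depends only on $D$ because a ratio of two such sections is a function on $\bar S$. Consequently
\begin{equation}\label{eq:phi}
(D\cdot L)A\sim\pi^*D+\sum_\Gamma\phi_\Gamma(D)\Gamma.
\end{equation}

\begin{lem}\label{lem:orbit}
If $\phi_\Gamma\neq0$, then $\phi_\Gamma(L)\geq1$ and $\Gamma$ has at least $\omega$ Galois conjugates.
\end{lem}

\begin{proof}
We have $\phi_\Gamma(D)\geq0$ whenever $|D|$ has no base points. Applying this to $jL\pm D$, with $j$ large, gives the first claim. If $\phi_\Gamma$ vanished on $\Lambda$, it would be positive on every class of degree $1$. All the coordinates of $\PP^M$ would then vanish along $\Gamma$, which is absurd. So $\phi_\Gamma|_\Lambda$ is non-zero, and has at least $\omega$ conjugates.
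\end{proof}

Let $k=2$, and let $v\in\Lambda$ be a root. Since $(\pi^*v)^2\neq0$, taking $D=v$ in \eqref{eq:phi} shows that $\phi_\Gamma\neq0$ for some $\Gamma$ that is not contracted by $\pi$. Now take $D=L$. As $A$ and $\pi^*L$ are nef, Lemma \ref{lem:orbit} gives
\[
d^2\deg Z=(dA)^2\geq dA\cdot\pi^*L\geq\omega.
\]
Thus $\deg Z\geq\delta_2$.

Let $k=1$ and $\deg Z\leq3$. By \eqref{eq:phi} and Lemma \ref{lem:orbit}, every $\phi_\Gamma$ vanishes and $L\cdot V\leq d\deg Z$. It remains to show that $V$ is rational. This is clear unless $Z$ is a smooth cubic in a plane $\Pi$.

In that case consider the conic pencils $|h-E_1|$ and $|h-E_2|$ on $\bar S$. Their sections have degree $2$, so they give two pencils of conics in $\Pi$. These have no base point on $Z$, and hence no fixed component. Each has at least six members that are products of linear forms, one for each singular fibre. Hence all the members of each pencil are singular, with a common vertex. Both pencils have members divisible by $x_{E_3}$ and by $x_{E_4}$. These two linear forms have no common zero on $Z$, so they are independent on $\Pi$. The vertex of both pencils is therefore the point $x_{E_3}=x_{E_4}=0$.

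It follows that the map $Z\to\PP^1\times\PP^1$ given by the two pencils factors through the projection $Z\to\PP^1$ from this point. The corresponding map $\bar S\to\PP^1\times\PP^1$ is an isomorphism away from the lines. Thus $V$ is rational, which proves Proposition \ref{prop:key}(ii).

\subsection{Subvarieties with fibres of positive dimension}

We may now suppose that $e\geq1$ and $k\leq n-2$, so that $e\leq r-1$. For $v\in\Lambda$ choose a Laurent monomial $\chi^v$ in the $x_\ell$ of class $v$, in such a way that $\chi^{v+v'}=\chi^v\chi^{v'}$. These are rational functions on $Y$. They identify the part of $Y$ above the complement $U$ of the lines with $U\times\mathbb G_m^r$. So the generic fibre $Z_\eta$ of $Z$ over $V$ is an $e$-dimensional subvariety of $\mathbb G_m^r$, over the field $\mathbb K=\bar\QQ(V)$.

For a convex body $K\subset\Lambda\otimes\RR$ we put
\begin{equation}\label{eq:I}
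I(K)=\lim_{m\to\infty}\frac{e!}{m^e}\dim_{\mathbb K}\operatorname{span}\{\chi^v|_{Z_\eta}:v\in mK\cap\Lambda\}.
\end{equation}
For a lattice polytope this is the degree of the closure of $Z_\eta$ in the associated toric variety. The limit exists in general by approximation. Let $\cB$ be the unit ball.

\begin{lem}\label{lem:layer}
We have
\[
\deg Z\geq\begin{cases}(e+1)\,d^{-(e+2)/2}I(\cB)&\text{if $V=S$,}\\[2pt] \frac{2(e+1)}{e+2}\,d^{-e/2}I(\cB)&\text{if $V$ is a curve.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $m$ be a large multiple of $d$. Take $v\in\Lambda$ with $|v|=um/\sqrt d$ and $u<1$. The class $D=mL/d+v$ has degree $m$ and $D^2=m^2(1-u^2)/d>0$. It is therefore effective, and its nef part $P$ is big. If $V=S$, its sections restrict to a space on $V$ of dimension
\[
h^0(D)\geq m^2(1-u^2)/(2d).
\]
If $V\in|jL|$, the restricted space has dimension at least
\[
h^0(P)-h^0(P-L)=P\cdot L\geq\sqrt{dP^2}\geq m(1-u^2),
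\]
by Kawamata--Viehweg vanishing and the Hodge index theorem.

Run through these $v$ in order of increasing length. Retain $v$ if $\chi^v|_{Z_\eta}$ is not in the $\mathbb K$-span of its predecessors. For the retained $v$, the restrictions to $Z$ of the spaces $H^0(\bar S,mL/d+v)$ are linearly independent. By \eqref{eq:I} and partial summation, the sum of $1-u^2$ over these $v$ is
\[
\Big(\frac2{e+2}+o(1)\Big)\frac{I(\cB)\,m^e}{e!\,d^{e/2}}.
\]
The lemma follows, since the Hilbert function of $Z$ is asymptotic to $m^k\deg Z/k!$.
\end{proof}

The next section supplies the required bound for $I(\cB)$.

\begin{prop}\label{prop:ball}
For $1\leq e\leq r-1$, the number $I(\cB)$ is at least the entry in the following table.
\[
\begin{array}{c|ccccccc}
e&1&2&3&4&5&6&7\\\hline
d=1&339&95.4&390.8&1530.5&5605&18235&48824\\
d=2&68.5&65.5&239.7&814.8&2466&5937&
\end{array}
\]
\end{prop}

Insert these values into Lemma \ref{lem:layer}, with $e=k-2$ if $V=S$ and $e=k-1$ if $V$ is a curve. In every case one finds $\deg Z\geq\delta_k$. Thus Proposition \ref{prop:key} follows from Proposition \ref{prop:ball}.

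\section{The generic fibre}\label{s:fibre}

We now prove Proposition \ref{prop:ball}. The function $I$ has a polarisation $I(K_1,\dots,K_e)$, defined for compact convex sets. For lattice polytopes it counts the points of $Z_\eta$ at which $e$ generic Laurent polynomials with these Newton polytopes vanish. Equivalently, it is the intersection number of $e$ nef toric divisors with the closure of $Z_\eta$. It is non-negative, symmetric, monotone, invariant under translations, and linear in each argument with respect to Minkowski addition (see \cite{KK}).

A Galois automorphism that acts on $\Lambda$ as $w\in W$ preserves $Z$ and $V$. It takes $\chi^v$ to $\chi^{wv}$ times a unit on $U$. So the dimensions in \eqref{eq:I} are invariant under $W$, and hence
\begin{equation}\label{eq:inv}
I(wK_1,\dots,wK_e)=I(K_1,\dots,K_e)\qquad(w\in W).
\end{equation}

\begin{lem}\label{lem:indep}
If $v_1,\dots,v_e\in\Lambda$ are linearly independent, then $\chi^{v_1},\dots,\chi^{v_e}$ are algebraically independent on $Z_\eta$. In particular, $I([0,v_1],\dots,[0,v_e])>0$.
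\end{lem}

\begin{proof}
Consider the $\QQ$-linear map from $\bigwedge^e(\Lambda\otimes\QQ)$ to the rational $e$-forms on $Z_\eta$ given by
\[
v_1\wedge\dots\wedge v_e\longmapsto \mathrm d\log\chi^{v_1}\wedge\dots\wedge \mathrm d\log\chi^{v_e}.
\]
It is non-zero, since the $\chi^v$ generate the function field of $Z_\eta$. Its kernel is stable under the Galois group, and so under $W$. By a theorem of Steinberg, the exterior powers of the reflection representation are irreducible \cite[Ch.~V, \S2, Ex.~3]{Bou}. Hence the kernel is zero.
\end{proof}

Let $\lambda$ be the least length of a non-zero vector in the dual lattice $\Lambda^*$. Thus $\lambda^2=2$ if $d=1$, and $\lambda^2=3/2$ if $d=2$.

\begin{lem}\label{lem:slice}
If $\alpha_1,\dots,\alpha_{e-1}$ are linearly independent roots, then
\[
I([0,\alpha_1],\dots,[0,\alpha_{e-1}],\cB)\geq2(r+1-e)\lambda.
\]
If $e=1$ then $I(\cB)\geq\omega\lambda$.
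\end{lem}

\begin{proof}
A general fibre of $(\chi^{\alpha_1},\dots,\chi^{\alpha_{e-1}})$ on $Z_\eta$ is a curve, possibly reducible. For each place $z$ of this curve define $n_z\in\Lambda^*$ by $\langle n_z,v\rangle=-\ord_z\chi^v$. By counting the poles of a generic Laurent polynomial, and then approximating, we obtain
\begin{equation}\label{eq:places}
I([0,\alpha_1],\dots,[0,\alpha_{e-1}],K)=\sum_z\max_{v\in K}\langle n_z,v\rangle.
\end{equation}
For $K=\cB$ this is $\sum_z|n_z|$.

The $n_z$ are orthogonal to the $\alpha_i$. Lemma \ref{lem:indep}, applied with $K=[0,v]$, shows that they span the orthogonal complement of the $\alpha_i$, which has dimension $r+1-e$.

Differences of support functions are dense among continuous functions on the unit sphere. So \eqref{eq:places} determines the measure that puts mass $|n_z|$ at $n_z/|n_z|$ for each non-zero $n_z$. Now $-1\in W$, and $[0,-\alpha]$ is a translate of $[0,\alpha]$. By \eqref{eq:inv}, the measure is therefore even. Thus the $n_z$ point in at least $2(r+1-e)$ different directions, which gives the first bound. If $e=1$ the measure is invariant under all of $W$, and there are at least $\omega$ directions.
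\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
The case $e=1$ is contained in Lemma \ref{lem:slice}. Let $N$ be the number of positive roots, and let $\rho$ be half their sum. Then $(N,|\rho|^2)$ is $(120,620)$ for $E_8$ and $(63,399/2)$ for $E_7$. On moving $x$ into the dominant chamber we see that
\[
\sum_{\alpha>0}|\langle\alpha,x\rangle|\leq2|\rho||x|\qquad(x\in\Lambda\otimes\RR).
\]
This says that $\cB$ contains a translate of $|\rho|^{-1}\sum_{\alpha>0}[0,\alpha]$. We substitute this set for the first $e-1$ arguments of $I(\cB,\dots,\cB)$ and expand.

For $i=0,\dots,5$, a simply laced root system of rank $i$ has at most $N_i=0,1,3,6,12,20$ positive roots, respectively. So there are at least $\prod_{i=0}^{e-2}(N-N_i)$ ordered tuples of $e-1$ independent positive roots. Lemma \ref{lem:slice} now yields
\[
I(\cB)\geq2(r+1-e)\lambda\prod_{i=0}^{e-2}\frac{N-N_i}{|\rho|}.
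\]
The entries in the table are these numbers, rounded down.
\end{proof}

\appendix

\section{The determinant method in arbitrary dimension}

The local estimate below is a weighted form of Heath-Brown's \cite{HB02}. The idea of comparing moduli that differ by a single prime is taken from Salberger \cite{Sal23}. Auxiliary primes are also chosen adaptively in \cite{OAI}.

Let $Y\subset\PP^M$ be any geometrically irreducible variety over $\QQ$ of dimension $n$. Let $t_1\geq\dots\geq t_n>0$ be rational, and define small subvarieties by \eqref{eq:small}.

\begin{thm}\label{thm:det}
Fix $c_0,\ve>0$, let $X$ be large, and let $\cA\subset Y(\QQ)$ be a set of points of height at most $X$. Suppose that a positive integer $\Delta(Z,y)\leq X^{c_0}$ is given for each small curve $Z$ and each $y\in\cA\cap Z$.

Then $\cA$ is a union of $O(X^{t_1+\dots+t_n+\ve})$ subsets. Each subset $\cA'$ with more than one element lies in a small subvariety $Z$ defined over $\QQ$. If $Z$ is a curve, then the points of $\cA'$ are congruent modulo an integer $Q\geq X^{t_1}$ that is coprime to $\Delta(Z,y)$ for all $y\in\cA'$.
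\end{thm}

Write $t_j=\kappa a_j$ with positive integers $a_j$. Choose an integer $b\geq2(t_1+\dots+t_n)/\ve$, and put
\[
w=(b+2)(n+1),\qquad g=bw.
\]
Let $P$ be a large constant, to be fixed at the end, and let $X$ be large in terms of $P$. Until $P$ is fixed, implied constants and the word \emph{bounded} allow dependence on $Y$, the $t_j$, $c_0$ and $\ve$, but not on $P$. Rational points are written as primitive integer vectors.

A \emph{frame} is a tuple of integral linear forms $\xi_0,\dots,\xi_n$ on $\PP^M$. For $1\leq i\leq P$, the $i$th frame is the one whose coefficients, listed in a fixed order, are $i,i^3,i^9,i^{27},\dots$. A non-zero polynomial of degree at most $2$ in each coefficient vanishes on a bounded number of these frames. Choose a set $\Omega$ of $P^2$ primes in $(X^{\kappa/g},2X^{\kappa/g}]$, and attach each frame to $P$ of them.

Let $p\in\Omega$, and put $z_j=\xi_j/\xi_0$ in the frame attached to $p$. Two points of $\cA$ are in the same \emph{class at $p$} if they have the same reduction modulo $p$ and, in case $\xi_0$ does not vanish at this reduction, the same value of $z_j$ modulo $p^{a_j}$ for every $j$. There are $O(p^{a_1+\dots+a_n})$ classes at $p$. For $q\subset\Omega$, a \emph{$q$-class} is an intersection of classes at the primes in $q$. We only consider sets with $\#q\leq g+2w$. The number of $q$-classes is then
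\begin{equation}\label{eq:classes}
\ll X^{(t_1+\dots+t_n)(1+2/b)}\leq X^{t_1+\dots+t_n+\ve}.
\end{equation}

Let $Z\subset Y$ be irreducible over $\bar\QQ$ of dimension $k\geq1$, and let $y\in\cA\cap Z$. Call $p$ \emph{good} for $(Z,y)$ if there are integral forms $F_1,\dots,F_{M-k}$ vanishing on $Z$ such that $p$ does not divide
\begin{equation}\label{eq:jac}
\xi_0(y)\det\big(\nabla F_1(y),\dots,\nabla F_{M-k}(y),\xi_0,\dots,\xi_k\big).
\end{equation}
This depends on $y$ only through its reduction modulo $p$. If $p$ is good, the implicit function theorem applies to the points $y'\in Z(\QQ)$ with the same reduction as $y$. The coordinates of $y'/\xi_0(y')$ are given by fixed power series over $\ZZ_p$ in the differences $z_j(y')-z_j(y)$, for $1\leq j\leq k$.

\begin{lem}\label{lem:det}
There is a bounded $D$ with the following property. Suppose that $Z$ is not small, and that at least $g$ primes of $q$ are good for $(Z,y)$. Then some form of degree $D$ vanishes at all points of $Z$ in the $q$-class of $y$, but not on $Z$.
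\end{lem}

\begin{proof}
Let $\delta$ be the least integer exceeding the right-hand side of \eqref{eq:small}. A general projection maps $Z$ onto a hypersurface of degree at least $\delta$ in $\PP^{k+1}$. So, for $D\geq\delta$, there are
\[
s=\binom{D+k+1}{k+1}-\binom{D-\delta+k+1}{k+1}\sim\frac{\delta D^k}{k!}
\]
monomials of degree $D$ that are linearly independent on $Z$. Evaluate them at any $s$ of the points in question. The determinant has absolute value at most $s!X^{sD}$.

Let $E$ be the sum of the $s$ smallest values of $a_1\nu_1+\dots+a_k\nu_k$, for $\nu\in\ZZ_{\geq0}^k$. The power series expansions show that $p^E$ divides the determinant for each good $p\in q$. By counting lattice points in a simplex we get
\[
\lim_{D\to\infty}\frac{\kappa E}{sD}=\frac k{k+1}(\delta t_1\cdots t_k)^{1/k}>1.
\]
Fix $D$ so that $\kappa E>sD$ for every $k\leq n$. The good primes have product at least $X^\kappa$. Hence all these determinants vanish, and the lemma follows.
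\end{proof}

\begin{lem}\label{lem:V}
There are closed sets $V(y,q)\subset Y$ over $\bar\QQ$ of bounded total degree, with $y\in V(y,q)$ for $y\in\cA$, such that the following hold.
\begin{itemize}
\item[(i)] If $q'\subset q$ then $V(y,q)\subset V(y,q')$.
\item[(ii)] As $y$ runs over a $q$-class, $V(y,q)$ takes a bounded number of values.
\item[(iii)] Let $Z$ be a component of $V(y,q)$ through $y$, of positive dimension. Then $Z$ is defined over $\QQ$, and all but $O(P)$ primes of $\Omega$ are good for $(Z,y)$. If at least $g$ primes of $q$ are good for $(Z,y)$, then $Z$ is small.
\end{itemize}
\end{lem}

\begin{proof}
We argue by induction on $\#q$. Begin with $\bigcap_{p\in q}V(y,q\setminus\{p\})$, or with $Y$ if $q$ is empty. Whenever a component $Z$ through $y$ of positive dimension is in one of the following situations, replace it by its intersection with the indicated hypersurface.
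\begin{itemize}
\item[(a)] Some form of degree $\deg Z$ vanishes on $\cA\cap Z$ but not on $Z$. Use this form.
\item[(b)] The point $y$ is singular on $Z$. Use a Jacobian minor that vanishes on the singular locus but not on $Z$.
\item[(c)] Lemma \ref{lem:det} applies. Use the form that it provides.
\end{itemize}
Each hypersurface contains $y$, has bounded degree, and can be chosen to depend only on $Z$ and the $q$-class of $y$. Each step replaces a component by components of smaller dimension. The process therefore stops after a bounded number of steps, and (i) and (ii) hold.

Let $Z$ be as in (iii). Since (a) does not apply, the forms of degree $\deg Z$ that vanish on $Z$ are the solutions of a system of linear equations with integer coefficients $X^{O(1)}$. They therefore have an integral basis with coefficients $X^{O(1)}$. These forms cut out $Z$, and they do so scheme-theoretically at its smooth points, as one sees from the cones over its general projections. Thus $Z$ is defined over $\QQ$. Since (b) does not apply, some $M-k$ members of the basis have independent gradients at $y$.

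For these forms \eqref{eq:jac} is a non-zero polynomial in the coefficients of the frame, of degree at most $2$ in each. It vanishes for a bounded number of frames. For any other frame it is a non-zero integer of size $X^{O(1)}$, which has a bounded number of prime factors in $\Omega$. So all but $O(P)$ primes are good. The last assertion holds because (c) does not apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Fix $y\in\cA$. For $Z$ as in Lemma \ref{lem:V}(iii), call $p$ \emph{bad} if it is not good for $(Z,y)$, or if $Z$ is a small curve and $p\mid\Delta(Z,y)$. There are $O(P)$ bad primes. If $Z$ is a point, no prime is called bad.

For each $q$ choose a component $Z_q$ of $V(y,q)$ through $y$ of largest dimension. Let $f(j)$ be the mean of $\dim Z_q$ over the sets $q$ of size $j$. By Lemma \ref{lem:V}(i), $f$ is non-increasing. Hence
\[
f(j-1)-f(j)\leq n/w
\]
for some $j$ with $g+w<j\leq g+2w$.

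Choose $q$ of size $j$ and then $p\in q$ uniformly at random, and put $q'=q\setminus\{p\}$. With probability at least $1-n/w$ we have $\dim Z_q=\dim Z_{q'}$. In that event $Z_q$ is also a component of $V(y,q')$. Given $q'$, the prime $p$ is uniformly distributed in $\Omega\setminus q'$. So the probability that $p$ is bad for some component of $V(y,q')$ through $y$ is $O(1/P)$. We now fix $P$ so that this is at most $1/w$.

The expected number of primes in $q$ that are bad for $Z_q$ is then at most $j(n+1)/w\leq w$. Hence for some $q$ there are $g$ primes in $q$ that are not bad for $Z_q$. By Lemma \ref{lem:V}(iii), $Z_q$ is either the point $y$ or a small subvariety defined over $\QQ$.

Group the points $y\in\cA$ according to $q$, the $q$-class of $y$, the variety $Z_q$, and the chosen $g$ primes. By \eqref{eq:classes} and Lemma \ref{lem:V}(ii), this gives $O(X^{t_1+\dots+t_n+\ve})$ subsets. If $Z_q$ is a curve, the power series expansions show that the points of a subset are congruent modulo $p^{a_1}$ for each of the $g$ primes. The product $Q$ of these prime powers is at least $X^{\kappa a_1}=X^{t_1}$, and it is coprime to each $\Delta(Z_q,y)$.
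\end{proof}

\end{document}
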